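\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\large\bf On the symmetry algebra of the $\Z_n$ Belavin model\\[2pt]
at roots of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an infinite dimensional non-abelian symmetry of the periodic chain
defined by Belavin's elliptic $R$-matrix, $n\ge3$, for every rational crossing
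parameter $m/\ell$, every modulus and every length divisible by $n$. It is the
Lie algebra of $sl_n$-valued automorphic functions on an isogenous elliptic
curve. The proof rests on a factorization of the renormalized $R$-matrix, near a
root of unity, into a classical part and a matrix part.

Under a simplicity condition on the eigenvalue, the multiplets are tensor
products of exterior powers of $\C^n$. When $2n\ell$ divides the length $N$, the
Hamiltonian has a level of degeneracy at least $n^{N/\ell}$.
\end{abstract}

\section{Introduction}

A solution of the Yang--Baxter equation gives a commuting family of transfer
matrices. When the deformation parameter is a root of unity, their spectrum
becomes highly degenerate, and one looks for a non-abelian symmetry responsible
for this.

For trigonometric models such symmetries are known. Deguchi, Fabricius and McCoy
\cite{DFM} found an $sl_2$ loop algebra acting in certain spin sectors of the
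six-vertex model, and Korff and McCoy \cite{KM} extended this to higher rank.
The generators are divided powers of Chevalley generators. Other operators
commuting with the transfer matrix come from cyclic representations
\cite{BS,BKMS,Ko}. Miao \cite{Mi} conjectured that for the XXZ chain they
generate the Onsager algebra. Vernier, Miao and Yamazaki \cite{VMY} recently
established the Onsager symmetry, and they leave higher rank and other models as
an open direction.

Elliptic models have neither a conserved spin nor Chevalley generators.
Fabricius and McCoy \cite{FM1} raised the question of the symmetry algebra in
the elliptic setting. For the eight-vertex model, exponentially many degenerate
eigenvectors were constructed by Deguchi \cite{De}, and a creation operator for
such vectors was found in \cite{FM2}. These works deal with $n=2$. For Belavin's
models \cite{Be} with $n\ge3$ we know of no construction of a symmetry algebra
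at roots of unity.

Our aim is to give one. The idea comes from Hakobyan and Sedrakyan \cite{HS},
who built on work of Reshetikhin \cite{Re}. They showed that the $R$-matrix of
$U_q\widehat{sl}_2$ on Verma modules of $U_qsl_2$ has a limit at a root of unity
once a scalar factor is removed. The singular terms of the universal $R$-matrix
survive as derivations along the enlarged center, so that it splits into a
classical part and a matrix part. We prove a splitting of this kind for
Belavin's $R$-matrix and take the trace of the resulting exchange relation.

In section 2 we recall the model and its fusion, in a realization on symmetric
theta functions. The sum of these spaces will take the place of a Verma module.

In section 3 the crossing parameter tends to $m/\ell$. The classical part of the
$R$-matrix turns out to be Belavin's $R$-matrix for the curve
$\C/(\ell^{-1}\Z+\tau\Z)$. From this we obtain explicit currents $J(u)$ which
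commute with the Hamiltonian and satisfy
$$
[J_1(u),J_2(v)]=[J_1(u)+J_2(v),\,r_{12}(u-v)],
$$
where $r$ is the classical elliptic $r$-matrix of that curve
(Theorem \ref{th1}).

In section 4 we study the poles of the currents. At a simple string of zeros of
the eigenvalue only exterior powers of $\C^n$ can occur (Theorem \ref{th2}). We
then exhibit the multiplet $(\C^n)^{\ot N/\ell}$ (Theorem \ref{th3}). The last
section lists what is left open.

\section{The case of arbitrary crossing parameter}

\subsection{Belavin's $R$-matrix on theta functions}

Fix $n\ge3$ and $\tau$ in the upper half plane. Let $\theta(x)=\theta_1(x|\tau)$
be the odd theta function, with zeros on $\Gamma=\Z+\tau\Z$. Let $V^*$ be the
$n$-dimensional space of entire functions with the quasi-periodicity of
$\theta(x)^n$, and let $\psi(x)\in V$ be evaluation at $x$. In the realization
of Felder and Pasquier \cite{FP}, based on \cite{SU}, Belavin's matrix
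$R(u)\in\End(V\ot V)$ acts on $f\in V^*\ot V^*$ by
\begin{equation}\label{R}
(fR(u))(x_1,x_2)=
\frac{\theta(u)\theta(x-\gamma)f(x_1+\frac\gamma n,x_2-\frac\gamma n)
+\theta(\gamma)\theta(x+u)f(x_2+\frac un,x_1-\frac un)}
{\theta(u+\gamma)\theta(x)},
\end{equation}
where $x=x_1-x_2+(\gamma-u)/n$. It is holomorphic for
$u\notin-\gamma+\Gamma$, and $R(0)$ is the permutation $P$. It satisfies
\begin{gather*}
R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v),\\
R_{12}(u)R_{21}(-u)=1 .
\end{gather*}

Let $\mathfrak h=\{y\in\C^n:\sum y_i=0\}$ and $Q=\mathfrak h\cap\Z^n$. Let
$\ve_i\in\mathfrak h$ be the orthogonal projection of the $i$-th basis vector.
For $y\in\mathfrak h$ put
$$
e_y(x)=\prod_{i=1}^n\theta(x-y_i)\in V^* .
$$
Every line in $V^*$ contains some $e_y$. We identify $v\in V$ with the function
$y\mapsto\langle e_y,v\rangle$. The symmetric power $S^kV$ then becomes a space
$\Theta_k$ of functions on $\mathfrak h$. As is well known (see \cite{Ha}), it
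consists of all symmetric entire functions with
$$
g(y+\alpha)=g(y),\qquad
g(y+\tau\alpha)=e^{-2\pi ik(\langle\alpha,y\rangle+
\tau\langle\alpha,\alpha\rangle/2)}g(y),\qquad\alpha\in Q .
$$

For $G\in\Theta_1\ot\Theta_1$ and every $i$ we have
\begin{equation}\label{prop}
(R(u)G)\big(y,\;y+(u+\gamma)\ve_i\big)=G\big(y+\gamma\ve_i,\;y+u\ve_i\big).
\end{equation}
This is a form of the vertex-face correspondence \cite{Ba,JMO}. To check it, put
$f=e_y\ot e_{y+(u+\gamma)\ve_i}$ in (\ref{R}). The factors containing $y_j$,
$j\ne i$, are the same in both terms and in
$e_{y+\gamma\ve_i}\ot e_{y+u\ve_i}$. What remains is an identity between theta
functions of order two in $y_i$, and it holds at $y_i=x_1+\gamma/n$ and at
$y_i=x_2+u/n$.

Define the $y$-dependent map $M(a):V\to\C^n$ by
$M(a)g=(g(y+a\ve_i))_{i=1}^n$. It is $Q$-periodic in $y$, and $M(a+n)=M(a)$.
From
\begin{equation}\label{overlap}
\langle e_{y+a\ve_i},\psi(x-a/n)\rangle=
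\theta(x-y_i-a)\prod_{j\ne i}\theta(x-y_j)
\end{equation}
we see that $M(a)$ is invertible for $a\notin\Gamma$ and generic $y$. The $i$-th
column of its inverse is
$-\psi(y_i-a/n)\big/\big(\theta(a)\prod_{j\ne i}\theta(y_i-y_j)\big)$.

\subsection{Fusion and difference operators}

By (\ref{prop}), the value of $R_{13}(u+\gamma)R_{23}(u)G$ at
$(y,y,y+(u+2\gamma)\ve_i)$ is $G(y+\gamma\ve_i,y+\gamma\ve_i,y+u\ve_i)$. As $M$
is generically invertible, this operator preserves the kernel of the
multiplication $\Theta_1\ot\Theta_1\to\Theta_2$ in the first two factors. In the
same way $R_{12}(u)R_{13}(u-\gamma)$ preserves that kernel in the last two
factors. So the usual product of $kl$ matrices $R$ descends to an operator
$R^{k,l}(u)$ on $\Theta_k\ot\Theta_l$. Under multiplication of functions,
\begin{equation}\label{fusion}
R^{k,l}_{13}(u+k'\gamma)\,R^{k',l}_{23}(u)
\quad\text{descends to}\quad R^{k+k',l}(u).
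\end{equation}
The fused operators satisfy the Yang--Baxter equation and
$R^{k,l}_{12}(u)R^{l,k}_{21}(-u)=1$. They are holomorphic and invertible for
$u\notin\Gamma+\gamma\Z$. Iterating (\ref{prop}) gives
\begin{equation}\label{propkl}
(R^{k,l}(u)G)\big(y,\;y+(u+k\gamma)\ve_i\big)
=G\big(y+l\gamma\ve_i,\;y+u\ve_i\big).
\end{equation}
This normalization contains no scalar factor that becomes singular at rational
$\gamma$.

By a difference operator we mean a finite formal sum $\sum A_\mu(y)D^\mu$. Here
$\mu$ lies in the lattice generated by the $\ve_i$, the coefficients are
meromorphic and $Q$-periodic, and $D^\mu A(y)=A(y+\gamma\mu)D^\mu$. The symbols
$D^\mu$ remain independent when $\gamma$ is rational. Put
$D=\diag(D^{\ve_1},\dots,D^{\ve_n})$ and
\begin{align}
L(a,b)&=\theta(b)\,M(b)^{-1}D\,M(a-\gamma)
=-\sum_i\frac{\psi(y_i-b/n)\ot e_{y+a\ve_i}}
{\prod_{j\ne i}\theta(y_i-y_j)}\,D^{\ve_i},\label{L}\\
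\bar L(w)&=M(-w-\gamma)^{-1}D^{-1}M(\lambda-w),\nonumber
\end{align}
where $\lambda$ is a parameter. These are factorized $L$-operators of the kind
studied by Hasegawa \cite{Ha}. Formula (\ref{propkl}) says that
$$
\theta(u+k\gamma)R^{k,1}(u)=L(u,u+k\gamma),\qquad
R^{1,l}(w)=\bar L(w)\big|_{\lambda=l\gamma}.
$$

Identities among these operators that hold on all $\Theta_l$ remain true as
identities of difference operators, with $l\gamma$ replaced by an arbitrary
parameter. Indeed, let $\gamma$ be real and irrational and $y$ generic. For large
$l$, the functions in $\Theta_l$ take arbitrary values on a given finite set of
points $y+\gamma\mu$, so the coefficients of both sides agree. The numbers
$l\gamma$ accumulate modulo $n$, and the claim follows by analytic continuation.

In particular $\bar L_1(w+(k-1)\gamma)\cdots\bar L_k(w)$ descends to a
difference operator $\bar L^k(w)$ with coefficients in $\End\Theta_k$. It
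satisfies
\begin{equation}\label{RLL}
R^{k,1}_{12}(w-v)\,\bar L^k_1(w)\,\bar L_2(v)=
\bar L_2(v)\,\bar L^k_1(w)\,R^{k,1}_{12}(w-v).
\end{equation}
For $g\in\Theta_k$, the value of $\bar L^k(w)g$ at the point
$y-(w+k\gamma)\ve_i$ is
\begin{equation}\label{propL}
g\big(y+(\lambda-w-k\gamma)\ve_i\big)\,D^{-k\ve_i}.
\end{equation}

\subsection{The transfer matrices}

From now on the length $N$ is divisible by $n$. Let $\cH=V^{\ot N}$, choose
inhomogeneities $\xi_1,\dots,\xi_N$, and put $\phi(u)=\prod_j\theta(u-\xi_j)$.
The transfer matrices
$$
t(v)=\phi(v+\gamma)\tr_0R_{0N}(v-\xi_N)\cdots R_{01}(v-\xi_1)
$$
commute with each other. When all $\xi_j$ vanish, $t(0)$ is a multiple of the
translation, and $H=t'(0)t(0)^{-1}$ is the nearest neighbour Hamiltonian of the
model.

We also need the monodromy operator
\begin{equation}\label{mon}
\cT(a,b)=L_N(a-\xi_N,b-\xi_N)\cdots L_1(a-\xi_1,b-\xi_1)
=\sum_{\mu\in Q}A_\mu(y;a,b)D^\mu .
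\end{equation}
Only $\mu\in Q$ occur, because $n$ divides $N$. The coefficients
$A_\mu\in\End\cH$ are entire in $a$, $b$ and, for generic $y$, holomorphic near
any given value of $\gamma$.

\section{The case of roots of unity}

\subsection{The isogenous model}

Let $m$ and $\ell\ge2$ be coprime integers, and put
$$
\gamma_0=\frac m\ell,\qquad\gamma=\gamma_0+\frac\delta\ell,\qquad
\tG=\frac1\ell\Z+\tau\Z .
$$
Let $F\subset\Theta_\ell$ be the subspace of $\ell^{-1}Q$-periodic functions. In
the variable $\ell y$ it is the space $\Theta_1$ for the modulus $\ell\tau$. So
$\dim F=n$, and $F$ carries a Belavin model of its own. We take this model with
modulus $\ell\tau$, crossing parameter $\ell\delta$ and spectral parameter
$\ell u$, and mark its objects by a tilde. Thus $\tilde R^{j,j'}(u)$ acts on
$S^jF\ot S^{j'}F$ and satisfies (\ref{propkl}) with $\delta$ in place of
$\gamma$. The map $\tilde M(a)g=(g(y+a\ve_i))_i$ from $F$ to $\C^n$ is
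invertible for $a\notin\tG$ and generic $y$.

Recall the classical limit \cite{Be}:
$$
\tilde R(u)=1+\delta\,\big(r(u)+\text{scalar}\big)+O(\delta^2).
$$
Here $r(u)\in sl(F)\ot sl(F)$ solves the classical Yang--Baxter equation. It has
simple poles on $\tG$ and no others, its residue at $0$ is $P-1/n$, and
\begin{equation}\label{rper}
r(u+\omega)=(I_\omega\ot1)\,r(u)\,(I_\omega\ot1)^{-1}
=(1\ot I_\omega)^{-1}r(u)\,(1\ot I_\omega)
\end{equation}
for $\omega\in\tG$. The matrices $I_\omega$ form an irreducible projective
representation of $\tG/n\tG$ on $F$.

In the rest of this subsection $\gamma=\gamma_0$. Define $Z\in GL(F)$ by
$(Zg)(y)=g(y+\gamma_0\ve_1)$. Then $Z^n=1$, and $Z=1$ if $n$ divides $m$. Since
$\ve_i-\ve_1\in Q$, formula (\ref{propkl}) gives
$$
R^{\ell,1}(x)(g\ot f)=Zg\ot f(\,\cdot-m\ve_1),\qquad g\in F,\ f\in V .
$$
So $R^{\ell,1}(x)$ is independent of $x$ on $F\ot V$.

Let $w,\,w-\lambda\notin\tG$, and write (\ref{RLL}) as
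$$
R^{\ell,1}_{12}(w-v)\,\bar L^\ell_1(w)=
\bar L_2(v)\,\bar L^\ell_1(w)\,R^{\ell,1}_{12}(w-v)\,\bar L_2(v)^{-1}.
$$
On $F\ot V$ the right side is regular at $v=w+m$. Let $C\in\Theta_\ell$ be any
coefficient of the difference operator $\bar L^\ell(w)g$, $g\in F$, taken at a
generic point. Then $R^{\ell,1}(x)(C\ot f)$ is regular at $x=-m$ for all
$f\in V$. At $x=-m$ the left side of (\ref{propkl}) does not depend on $i$.
Hence neither does $C(y+\gamma_0\ve_i)f(y-m\ve_i)$. So $C$ is
$\gamma_0Q$-periodic as well as $Q$-periodic, that is, $C\in F$.

Thus $\bar L^\ell(w)$ preserves $F$, and (\ref{propL}) determines it there:
\begin{equation}\label{frob}
\bar L^\ell(w)\big|_F=
\tilde M(-w-m)^{-1}D^{-\ell}\,\tilde M(\lambda-w).
\end{equation}
This is an elliptic counterpart of Tarasov's averaging formula \cite{Ta}.

\subsection{The $R$-matrix near a root of unity}

Put
$$
\cS=\bigoplus_{n|j}\Theta_{j\ell},\qquad\cF=\bigoplus_{n|j}S^jF .
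$$
The functions in $F$ have no common zero, so they define a finite map
$\mathbb P(V^*)\to\mathbb P(F^*)$ of degree $\ell^{n-1}$. Hence $\cS$ is a
finitely generated torsion-free module of rank $\ell^{n-1}$ over the normal ring
$\cF$. In the analogy with \cite{HS}, $\cS$ is the Verma module and $\cF$ is
generated by the central power of the lowering operator.

We record the degree $j$ by writing the elements of $\cS$ as $g(y)c^j$. Then
$(y,\log c)$ are local coordinates at a generic point of $\mathrm{Spec}\,\cF$.
Let $(p,s)\in\mathfrak h\times\C$ be the dual coordinates on the cotangent
space. The fibre of $\cS$ at such a point is the space of functions on the finite
set $(y+\ell^{-1}Q)/Q$.

An operator $X$ on $\cS$ is a differential operator of order $\le k$ if $[X,g]$
has order $\le k-1$ for all $g\in\cF$, where order $-1$ means zero. Such
operators extend uniquely to localizations. We fix a basis of $\cS$ over the
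field of fractions of $\cF$ and write them as matrices. A differential operator
on $\cF$ then acts on each coordinate separately, and we call such operators
\emph{scalar}. The commutator of a scalar operator of order $k$ with any operator
of order $k'$ has order at most $k+k'-1$.

Call a formal series $X=\sum_k\delta^kX^{(k)}$ \emph{semiclassical} if $X^{(k)}$
has order $\le k$. Its symbol $\sigma(X)$ is the sum of the order $k$ symbols of
the $X^{(k)}$. It is a power series in $(p,s)$ with values in the endomorphisms
of the fibre. The symbol is multiplicative, and it vanishes exactly when $X$ is
$\delta$ times a semiclassical series. We use the same terms for operators on
$\cS\ot\cS$ over $\cF\ot\cF$, and for operators with coefficients in $\End\cH$.

The basic example is an operator which acts in degree $j$ as
$\sum_{\mu\in Q}C_\mu(y;j\delta,\delta)D^\mu$, with $C_\mu$ holomorphic near zero
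in its last two arguments. Here $D^\mu$ is $\exp(\delta\partial_\mu/\ell)$ times
the translation by $\gamma_0\mu$, and that translation commutes with $\cF$. So
the operator is semiclassical, with symbol
\begin{equation}\label{symb}
\sum_\mu C_\mu(y;s,0)\,e^{\langle\mu,p\rangle/\ell}
\cdot(\text{translation by }\gamma_0\mu).
\end{equation}

Fix $u\notin\tG$ and consider the invertible series in $\delta$
$$
\cR=\bigoplus R^{j_1\ell,j_2\ell}(u)\ \text{ on }\cS\ot\cS,\qquad
\tilde\cR=\bigoplus\tilde R^{j_1,j_2}(u)\ \text{ on }\cF\ot\cF .
$$
Let $gl(F)$ act on $\cF$ by derivations. Then
$\tilde\cR=1+\delta\hat r+O(\delta^2)$, where $\hat r$ is the second order
operator given by $r(u)$ plus a multiple of $1\ot1\in gl(F)\ot gl(F)$. In
particular $\tilde\cR$ is not semiclassical. We shall compare the adjoint actions
of $\cR$ and $\tilde\cR$ on $\cF\ot\cF$.

Let $g\in S^jF$, with $n|j$, act by multiplication in the first factor. By
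(\ref{fusion}) we have $\cR g=\hat g\cR$, where in bidegree $(j_1,j_2)$
$$
\hat g=\bar L^{j\ell}(w)g,\qquad w=u+j_1\delta,\quad\lambda=j_2\delta .
$$
We have used $j_a\ell\gamma\equiv j_a\delta$ modulo $n$. The operator $\hat g$
acts by multiplication in the first variable and as a difference operator in the
second. It is therefore semiclassical.

Its symbol is computed at $\gamma=\gamma_0$, where $\bar L^{j\ell}(w)$ comes
from the product of the $\bar L^\ell(w+km)$, $k=j-1,\dots,0$. Let $\eta$ be the
translation by $m\ve_1$ on $Q$-periodic functions. Then $\eta^n=1$ and
$\tilde M(a+m)=\eta\tilde M(a)\eta^{-1}$. In the symbol, $D^{-\ell\ve_i}$ becomes
$e^{-p_i}\eta^{-1}$. By (\ref{frob}) the $k$-th factor acts on $F$ as
$$
\eta^{-k-1}\cL\,\eta^{k},\qquad
\cL=\tilde M(-w)^{-1}\diag(e^{-p_i})\,\tilde M(\lambda-w),
$$
where now $w=u+s_1$ and $\lambda=s_2$. The product telescopes and $\eta^j=1$, so
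$\sigma(\hat g)=(S^j\cL)g$.

The isogenous model gives in the same way $\tilde\cR g=\tilde g\tilde\cR$, with
$\tilde g$ semiclassical. The symbol of its operator $\bar L$ is $\cL$. Hence
$$
\sigma(\hat g)=\sigma(\tilde g),\qquad\hat g^{(0)}=\tilde g^{(0)}=g .
$$
Now let $h\in\cF$ act in the second factor. By unitarity the same argument
applies to $\hat h=\cR^{-1}h\cR$ and $\tilde h=\tilde\cR^{-1}h\tilde\cR$. They
are semiclassical, have equal symbols, and reduce to $h$ at $\delta=0$.

From $[\cR,g]=(\hat g-g)\cR$ and $[h,\cR]=\cR(\hat h-h)$ it follows by induction
that $\cR^{(k)}$ is a differential operator of order $\le2k$. The same holds for
$\tilde\cR$. We may therefore localize, regard $\tilde\cR$ as a scalar operator,
and put $U=\tilde\cR^{-1}\cR$. Write $\hat g=\tilde g+\delta X$ and
$\hat h=\tilde h+\delta Y$, with $X$, $Y$ semiclassical. Then
\begin{equation}\label{Ucomm}
[U,g]=\delta\,(\tilde\cR^{-1}X\tilde\cR)\,U,\qquad
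[U,\tilde h]=-\delta\,UY .
\end{equation}
The first two coefficients of $\tilde\cR^{-1}X\tilde\cR$ are $X^{(0)}$ and
$X^{(1)}+[X^{(0)},\hat r]$. Their orders are at most $0$ and $1$.

Let $k\le2$, and suppose that $U^{(i)}$ has order $\le i$ for $i<k$. The first
relation in (\ref{Ucomm}) shows that $[U^{(k)},g]$ has order $\le k-1$. The
second gives
$$
[U^{(k)},h]=-(UY)^{(k-1)}-\sum_{i=1}^{k}[U^{(k-i)},\tilde h^{(i)}] .
$$
This also has order $\le k-1$, because $\tilde h$ is scalar. So $U^{(k)}$ has
order $\le k$, and we have obtained the factorization we need.

\begin{proposition}\label{fact}
For $u\notin\tG$ we have $\cR=\tilde\cR\,U$, where $\tilde\cR$ is scalar and $U$
is invertible and semiclassical modulo $\delta^3$.
\end{proposition}

\subsection{The currents and their commutation relations}

At $\gamma=\gamma_0$ define the trace of a difference operator by
$$
\Tr\sum_{\mu\in Q}C_\mu D^\mu=\sum_{\nu\in Q}e^{\langle\nu,p\rangle}
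\sum_{\beta\in Q/\ell Q}C_{\ell\nu}(y+\beta/\ell),
$$
and put
\begin{equation}\label{cyc}
T(u|y,p,s)=\Tr\cT(u,u+s)\in\End\cH .
\end{equation}
This is the transfer matrix of a cyclic representation of dimension
$\ell^{n-1}$. It is entire in $u$ and is given explicitly by (\ref{L}) and
(\ref{mon}). As in the XXZ case \cite{Mi,VMY}, the currents will be its
logarithmic derivatives in the parameters of the representation.

Let $\cT(u)$ be the operator on $\cS\ot\cH$ that acts in degree $j$ as
$\cT(u,u+j\delta)$. In each degree it is a scalar multiple of the product of the
$R^{j\ell,1}(u-\xi_i)$. Hence
\begin{equation}\label{RTT}
\cR(u-v)\,\cT_1(u)\,\cT_2(v)=\cT_2(v)\,\cT_1(u)\,\cR(u-v).
\end{equation}
The series $\cT(u)$ is semiclassical. Let $\mathsf T(u)$ be its matrix trace in
the chosen basis of $\cS$. The translation by $\gamma_0\mu$ has a fixed point on
$(y+\ell^{-1}Q)/Q$ only if $\mu\in\ell Q$, and then it is the identity. So by
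(\ref{symb}) the symbol of $\mathsf T(u)$ is the Taylor series of (\ref{cyc}) in
$(p,s)$.

The trace of an $\cF$-linear endomorphism of $\cS$ lies in $\cF$, because $\cS$
is finite over this normal ring. The coefficient $\cT^{(0)}$ is $\cF$-linear of
degree zero, so its trace is a constant. That is,
$$
T(u)=T(u|y,0,0)
$$
does not depend on $y$. Next, the map sending $g\in\cF$ to the trace of
$[\cT^{(1)},g]$ is a derivation of $\cF$ of degree zero, with coefficients in
$\End\cH$. Such a derivation lifts to a vector field on $F^*\setminus\{0\}$. This
field extends over the origin, and being of degree zero it is linear. Therefore
there is a unique
$$
K(u)\in gl(F)\ot\End\cH,
$$
entire in $u$, whose symbol is the part of $T(u|y,p,s)$ linear in $(p,s)$.

By Proposition \ref{fact}, relation (\ref{RTT}) reads
$$
U\,\cT_1(u)\cT_2(v)\,U^{-1}=\tilde\cR^{-1}\,\cT_2(v)\cT_1(u)\,\tilde\cR .
$$
We take the matrix trace of both sides modulo $\delta^3$. On the left, the symbol
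is conjugated by the matrix $\sigma(U)$, which acts trivially on $\cH$. So the
trace has the same symbol as $\mathsf T_1(u)\mathsf T_2(v)$, up to degree two in
$(p,s)$. On the right, $\tilde\cR$ is scalar, so the trace is
$\tilde\cR^{-1}\mathsf T_2(v)\mathsf T_1(u)\tilde\cR$. The leading term
$T(v)T(u)$ is constant and commutes with $\tilde\cR$. Hence this trace equals
$$
\mathsf T_2(v)\mathsf T_1(u)+\delta^2
\big[T(v)\mathsf T^{(1)}_1(u)+\mathsf T^{(1)}_2(v)T(u),\ \hat r\,\big]
+O(\delta^3).
$$
The operator $\mathsf T^{(1)}$ differs from the vector field $K$ by a function,
which does not contribute to the second order symbol of the commutator.

Now compare the symbols according to their degrees in the two sets of variables
$(p,s)$. Bidegrees $(0,0)$ and $(1,0)$ give
\begin{equation}\label{TT}
[T(u),T(v)]=0,\qquad[K(u),T(v)]=0 .
\end{equation}
The symbol map is injective on $gl(F)\ot gl(F)$, so bidegree $(1,1)$ gives
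\begin{equation}\label{KK}
[K_1(u),K_2(v)]=\big[K_1(u)T(v)+T(u)K_2(v),\ r_{12}(u-v)\big].
\end{equation}

It remains to commute $K$ with $t(v)$. Let $\cT_0(v)$ be the monodromy matrix
whose trace over the auxiliary space $V_0$ is $t(v)$, and let
$L_0=L_0(a-v,b-v)$. The Yang--Baxter equation gives
$$
\cT_0(v)\,\cT(a,b)=L_0\,\cT(a,b)\,\cT_0(v)\,L_0^{-1}.
$$
Suppose that $X$ has shifts in $\ve_1+Q$ and acts trivially on $\cH$, and that
$Y$ has shifts in $-\ve_1+Q$. A check on monomials shows that
$$
(\Tr\tr_0XY)(y)=(\Tr\tr_0YX)(y+\gamma_0\ve_1).
$$
Taking $X=L_0$ we find
$t(v)\,T(u|y,p,s)=T(u|y+\gamma_0\ve_1,p,s)\,t(v)$. In degrees zero and one this
says
\begin{equation}\label{tK}
[t(v),T(u)]=0,\qquad t(v)K(u)=ZK(u)Z^{-1}\,t(v).
\end{equation}

Split $\cH=\cH^\times\oplus\cH^0$. Here $\cH^\times$ is the sum of the joint
generalized eigenspaces of the $T(u)$ whose eigenvalue is not identically zero,
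and $\cH^0$ is the remaining one. Both summands are preserved by $K$ and $t$.
Define
$$
J(u)=\Big(K(u)-\frac1n\tr_FK(u)\Big)T(u)^{-1}\ \text{ on }\cH^\times,\qquad
J(u)=0\ \text{ on }\cH^0 .
$$
The trace of (\ref{KK}) over the first factor shows that $\tr_FK(u)$ commutes
with $K(v)$. Dividing (\ref{KK}) by $T(u)T(v)$ we therefore get
\begin{equation}\label{JJ}
[J_1(u),J_2(v)]=[J_1(u)+J_2(v),\ r_{12}(u-v)].
\end{equation}

Let $u_0$ be a point where $J$ is regular. Let $\mathfrak g$ be the Lie algebra
of meromorphic functions $X:\C\to sl(F)$ with poles only on $u_0+\tG$ and with
$$
X(z+\omega)=I_\omega X(z)I_\omega^{-1},\qquad\omega\in\tG .
$$
This is the elliptic algebra of Reyman and Semenov-Tian-Shansky \cite{RS}. An
element without poles is constant and commutes with all $I_\omega$, so it is
zero. Thus an element is determined by its principal part at $u_0$.

Expand $r(u-z)$ in powers of $u-u_0$ and in a basis of the first factor $sl(F)$.
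By (\ref{rper}) the coefficients, as functions of $z$, lie in $\mathfrak g$.
Their principal parts show that they form a basis. The classical Yang--Baxter
equation says that $r(u-z)$ satisfies (\ref{JJ}), and this determines the
brackets of the basis elements. The corresponding coefficients of $J(u)$
therefore have the same brackets. We have proved the following.

\begin{theorem}\label{th1}
Let $\gamma=m/\ell$, let $n$ divide $N$, and let $\tau$ and
$\xi_1,\dots,\xi_N$ be arbitrary. The currents $J(u)$ satisfy
{\rm(\ref{JJ})}, and their Taylor coefficients at $u_0$ define a representation
of $\mathfrak g$ on $\cH$. Moreover
$$
t(v)J(u)=ZJ(u)Z^{-1}\,t(v).
$$
Hence $\mathfrak g$ commutes with the Hamiltonian and with all products
$t(v_1)\cdots t(v_n)$. If $n$ divides $m$, it commutes with $t(v)$ itself.
\end{theorem}

\section{The multiplets}

Throughout this section $\gamma=\gamma_0$.

\subsection{The poles of the currents}

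We begin with an orthogonality property. Write
$$
T(u|y,p,0)=\sum_{\nu\in Q}e^{\langle\nu,p\rangle}B_\nu(u,y),
$$
with $y$ generic. By (\ref{L}), $A_\mu(y;u,u)$ is a sum over paths from $y$ to
$y+\gamma\mu$ with $N$ steps $\gamma\ve_i$. Each path contributes a tensor
product of operators of rank one.

Consider $A_\mu(y;u,u)A_{\mu'}(y';u,u)$, where $y'-y\in\ell^{-1}Q$ and
$\mu,\mu'\in\ell Q$. Take one path for each factor, and let $y$, $y'$ now denote
their current positions. We have $y'_k-y_k\equiv\gamma d_k$ modulo $\Z$, for some
integers $d_k$. If the two paths step in the directions $i$ and $i'\ne i$, then
$d_{i'}$ increases by one and $d_i$ decreases by one. If $i'=i$, nothing changes.
By (\ref{overlap}), the contribution of a site with $i'\ne i$ contains the factor
$\theta(y'_{i'}-y_{i'})$, which vanishes when $\ell$ divides $d_{i'}$.

So in a nonzero term no $d_k$ ever steps up from a multiple of $\ell$. Its total
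change $\mu'_k-\mu_k$ is then less than $\ell$. Being a multiple of $\ell$, it is
at most zero. These changes add up to zero, so $\mu=\mu'$. We conclude that
\begin{equation}\label{orth}
B_\nu(u,y)\,B_{\nu'}(u,y)=0\qquad(\nu\ne\nu').
\end{equation}
For the XXZ chain a comparable group property of cyclic transfer matrices was
obtained in \cite{VMY} from an exchange relation.

The symbol of $\zeta\in gl(F)$ at a point $\chi\in F^*$ and a cotangent vector
$g\in F$ is $\tr(\zeta X)$, where $X=g\ot\chi$. The coordinate $s$ is the symbol
of the identity, so $s=\tr X$. Hence a point $(y,p,0)$ with $p\ne0$ corresponds
to a nilpotent $X=X(y,p)$ of rank one, and
$$
\tr_F(K(u)X)=\sum_\nu\langle\nu,p\rangle B_\nu .
$$
Since $T(u)=\sum_\nu B_\nu$, relation (\ref{orth}) gives
\begin{equation}\label{square}
\big(\tr_F(K(u)X)\big)^2=
\Big(\sum_\nu\langle\nu,p\rangle^2B_\nu\Big)\,T(u).
\end{equation}

Let $E$ be a joint eigenspace of the $T(u)$, with eigenvalue
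$\Lambda(u)\not\equiv0$. It is preserved by $J$. For $z\in\C/\tG$ put
$$
d(z)=\min_{\omega\in\tG}\ \mathrm{ord}_{z+\omega}\Lambda .
$$
Thus $d(z)>0$ means that $\Lambda$ vanishes on the complete string
$z,z+\gamma,\dots,z+(\ell-1)\gamma$ and on its translates by $\Gamma$. We call
the string simple if $d(z)=1$.

For generic $v$ the left side of (\ref{JJ}) is regular at $u=v+\omega$. So
$(I_\omega^{-1}J(v+\omega)I_\omega)_1+J_2(v)$ commutes with $P$. As $J$ is
traceless, this means that
\begin{equation}\label{Jper}
J(v+\omega)=I_\omega J(v)I_\omega^{-1}.
\end{equation}
Since $K$ is entire, the pole of $J|_E$ at $z$ has order at most $d(z)$.

Suppose $d(z)=1$, and choose the representative $z$ to be a simple zero of
$\Lambda$. Write the residue of $J|_E$ at $z$ as $S=(1\ot\pi_z)(P-1/n)$, with a
linear map $\pi_z:sl(F)\to\End E$. Take the residue of (\ref{JJ}) at $u=z$ and
then at $v=z$. This gives $[S_1,S_2]=[P,S_1]$, which says that $\pi_z$ is a
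representation. Taking the second residue at another simple string $z'$ shows
that $\pi_z$ and $\pi_{z'}$ commute.

By (\ref{square}), the square of $\tr_F(J(u)X)$ has on $E$ at most a simple pole
at $z$. Hence $\pi_z(X)^2=0$. Now $X$ is conjugate to the highest root vector. So
the highest weight of any irreducible summand of $\pi_z$ pairs with the highest
coroot to $0$ or $1$. It is therefore zero or a fundamental weight.

Finally, suppose that all strings $z_1,\dots,z_k$ of $\Lambda$ are simple. Then
\begin{equation}\label{gaudin}
J(u)\big|_E=\sum_{i=1}^k(1\ot\pi_{z_i})\,r(u-z_i),
\end{equation}
because the difference is entire, traceless and satisfies (\ref{Jper}). In other
words, $X\in\mathfrak g$ acts as $\sum_i\pi_{z_i}(X(z_i))$. The values of $J$
span all the $\pi_{z_i}(sl(F))$, so $\mathfrak g$ and $sl(F)^{\oplus k}$ have the
same submodules in $E$. We denote by $W(z)$ the $sl(F)$-module $W$ on which
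$\mathfrak g$ acts by evaluation at $z$, and summarize.

\begin{theorem}\label{th2}
On an eigenspace $E$ with eigenvalue $\Lambda\not\equiv0$, the currents have
poles only at the complete strings of $\Lambda$, of order at most $d(z)$. Each
simple string gives an action of $sl(F)$ on $E$ whose irreducible summands are
exterior powers of $F$, and these actions commute. If all strings
$z_1,\dots,z_k$ are simple, then $E$ is a direct sum of irreducible modules
$$
\wedge^{a_1}F(z_1)\ot\cdots\ot\wedge^{a_k}F(z_k),\qquad0\le a_i\le n-1 .
$$
\end{theorem}

\subsection{The multiplet of the product states}

We now show that the action is far from trivial. Let $N=k\ell$, where $k$ is even
and divisible by $n$. Consider the analogues of Baxter's product vectors
\cite{Ba},
$$
\Psi(x)=\bigotimes_{j=1}^N
\psi\Big(x+\frac{\xi_j+(N-j)(n-1)\gamma}n\Big),\qquad
\Omega(x)=\sum_{b=0}^{\ell-1}\Psi(x+b/\ell).
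$$
Both $\Psi$ and $\phi$ have period $1$. The vectors $\psi(x)$ and
$\psi(x+b/\ell)$ are not proportional for $0<b<\ell$. Using one site for each
such $b$, we find a product covector that kills all terms of $\Omega(x)$ but the
first. So $\Omega(x)\ne0$.

Choose a generic $y$ with $y_1=x+u/n$. By (\ref{L}), $\Psi(x)$ spans the image of
the term of $\cT(u,u)$ whose path starts at $y$ and makes all its steps in the
direction $1$. This path has $\mu'=N\ve_1\in\ell Q$. Let $y'=y+\beta/\ell$ with
$\beta\in Q$. The argument leading to (\ref{orth}) shows that
$A_\mu(y';u,u)\Psi(x)=0$ for all $\mu\in\ell Q$ other than $N\ve_1$. For
$\mu=N\ve_1$ there is only one path, and (\ref{overlap}) gives
$$
A_{N\ve_1}(y';u,u)\Psi(x)=\phi(u+\beta_1/\ell)\,
\prod_{i\ne1}\prod_{j=0}^{N-1}
\frac{\theta(y_1-y'_i+j\gamma)}{\theta(y'_1-y'_i+j\gamma)}\;
\Psi(x+\beta_1/\ell).
$$
The integers $N$ and $N\gamma$ are even, so $\prod_j\theta(z+j\gamma)$ has the
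periods $1$ and $\gamma$, and hence $1/\ell$. The double product is therefore
equal to $1$.

Each residue of $\beta_1$ modulo $\ell$ is taken by $\ell^{n-2}$ classes in
$Q/\ell Q$, and $T(u|y,p,0)$ is $\ell^{-1}Q$-periodic in $y$. Summing, we obtain
\begin{equation}\label{vac}
T(u|y,p,0)\,\Omega(x)=e^{kp_1}\Lambda(u)\,\Omega(x),\qquad
\Lambda(u)=\ell^{n-2}\sum_{b=0}^{\ell-1}\phi(u+b/\ell).
\end{equation}
So $\Omega(x)$ lies in the eigenspace $E$ of $T(u)$ with eigenvalue $\Lambda$. If
$\Lambda\not\equiv0$, then
\begin{equation}\label{weight}
\tr_F\big(J(u)X(y,p)\big)\,\Omega(x)=kp_1\,\Omega(x).
\end{equation}
In particular $J\ne0$ for the homogeneous chain with imaginary $\tau$, since
$\Lambda$ is then positive on the real axis.

A nonzero $\Lambda$ of the form (\ref{vac}) has period $1/\ell$ and has $k$ zeros
$z_1,\dots,z_k$ modulo $\tG$. If the $\xi_j$ form $k$ distinct strings
$z_i+b/\ell$, $0\le b<\ell$, then $\Lambda=\ell^{n-1}\phi$ has simple zeros.
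Hence the zeros are simple for all $\xi$ outside a proper analytic subset of
$\C^N$. Assume that they are simple, so that (\ref{gaudin}) holds.

The first order symbol of
$\tilde R^{j,1}(a)=\tilde M(a+j\delta)^{-1}\tilde D\,\tilde M(a-\delta)$ at $s=0$
gives
$$
\tr_1\big(r(a)\,(X(y,p)\ot1)\big)=\tilde M(a)^{-1}\diag(p_i)\,\tilde M(a).
$$
Take $p=\ve_1$. The largest eigenvalue of this matrix on $\wedge^{a_i}F$ is
$(n-a_i)/n$ if $a_i\ge1$, and it is $0$ if $a_i=0$. By (\ref{weight}), a sum of
$k$ such matrices has the eigenvalue $k(n-1)/n$ on $E$. This is possible only on
a summand with all $a_i=1$.

So the isotypic component of $F(z_1)\ot\cdots\ot F(z_k)$ in $E$ is nonzero. The
products $t(v_1)\cdots t(v_n)$ commute with each other and with $\mathfrak g$, as
does $t'(0)t(0)^{-1}$ when it is defined. They act on the multiplicity space of
this component and have a common eigenvector there.

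Finally, let $\xi$ tend to $0$ through generic values. We get subspaces of
dimension $n^k$ on which $t'(0)t(0)^{-1}$ is scalar. They have a limit point in
the Grassmannian, and $H$ is scalar on it. This completes the proof of our last
result.

\begin{theorem}\label{th3}
Let $N=k\ell$, with $k$ even and divisible by $n$. Suppose that
$\sum_b\phi(u+b/\ell)$ has only simple zeros $z_1,\dots,z_k$ modulo $\tG$, as is
the case for generic inhomogeneities. Then $\cH$ contains the irreducible
$\mathfrak g$-module $F(z_1)\ot\cdots\ot F(z_k)$, with all products
$t(v_1)\cdots t(v_n)$ acting on it as scalars. For every $\tau$, the Hamiltonian
of the homogeneous chain has an eigenspace of dimension at least $n^{N/\ell}$.
\end{theorem}

\section{Discussions}

The algebra $\mathfrak g$ cannot be replaced by a proper quotient uniformly in
the length. A nonzero element has only finitely many zeros modulo $\tG$, so it
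acts nontrivially on the module of Theorem \ref{th3} once $k$ is large.

Since the inhomogeneities are arbitrary, Theorem \ref{th1} also covers chains of
higher spin. If the $\xi_j$ are arranged in strings of step $\gamma$, the
operator $\cT(u)$ descends to the quotient
$\Theta_{l_1}\ot\cdots\ot\Theta_{l_q}$ of $\cH$. So do $T$ and $K$, together with
the relations (\ref{TT})--(\ref{tK}).

Three questions are not answered here. First, the currents vanish on $\cH^0$ by
definition, so we say nothing about degeneracies in that subspace. Second, apart
from Theorem \ref{th3}, we have not determined the exponents $a_i$ from the
eigenvalue. We expect them to be given by $n-1$ elliptic Drinfeld polynomials, of
the kind proposed for $n=2$ in \cite{De,FM1}. Third, we have not proved that the
joint eigenspaces of all fused transfer matrices are irreducible, that is, that
$\mathfrak g$ accounts for the whole degeneracy.

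\end{document}
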